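\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\pto}{\rightharpoonup}
\DeclareMathOperator{\dom}{dom}
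\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Rigidity of Quotients by Compositions of Fr\'echet Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isomorphisms between Boolean algebras $\Pow(X)/I$, $X$ countable, under Todor\v{c}evi\'c's open coloring axiom $\OCA$.
The rigidity conjecture predicts that forcing axioms give every isomorphism between Borel quotients a continuous lifting; the previously known cases require one of the ideals to be $F_{\sigma\delta}$.
We regard the filter dual to $I$ as a Boolean operation of countable arity, and prove the conjecture for all filters obtained by composing an arbitrary filter with countably many copies of $\liminf$.
In particular, $\OCA$ implies that every automorphism of $\Pow(\omega^2)/(\Fin\times\Fin)$ is induced by a bijection between two sets in the dual filter.
The same holds for all transfinite Fubini powers of $\Fin$, for the ordinal ideals, for the ideal generated by convergent sequences, and for every reduced power or ultrapower of $\Pow(\omega)/\Fin$.
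\end{abstract}

\tableofcontents

\section{Introduction}

A bijection between two cofinite subsets of $\omega$ induces an automorphism of $\Pow(\omega)/\Fin$.
Whether there are any other automorphisms is independent of ZFC: Rudin \cite{Ru} found many under the continuum hypothesis, while Shelah \cite{Sh} constructed a model with none.
Shelah's conclusion was later derived from the proper forcing axiom by Shelah--Stepr\=ans \cite{SS}, from $\OCA$ and Martin's axiom by Veli\v{c}kovi\'c \cite{Ve}, and from $\OCA$ alone by De~Bondt--Farah--Vignati \cite{DFV}.

The same question makes sense for ideals $I,J$ on any countable sets $X,Y$.
An isomorphism $\Phi:\Pow(X)/I\to\Pow(Y)/J$ is \textbf{trivial} if there is a bijection $f:X_0\to Y_0$, with $X\setminus X_0\in I$ and $Y\setminus Y_0\in J$, such that $\Phi(x/I)=f[x\cap X_0]/J$ for all $x\subseteq X$.
Such a $\Phi$ in particular has a continuous lifting $\Pow(X)\to\Pow(Y)$.
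The \textbf{rigidity conjecture} asserts that under strong forcing axioms, every isomorphism between quotients by Borel ideals has a continuous lifting; see \cite{Fa00}, \cite{FGVV}.
Farah \cite{Fa00}, \cite{Fa04}, \cite{Fa24} proved this when one of the ideals is \emph{countably $80$-determined by closed approximations}.
All such ideals are $F_{\sigma\delta}$, and \cite{Fa24} records that it is open whether even Martin's maximum extends the underlying lifting theorem any further.
The basic example of an ideal that is not $F_{\sigma\delta}$ is
\[
\Fin\times\Fin:=\{e\subseteq\omega^2\mid\text{all but finitely many columns of $e$ are finite}\}.
\]

In this paper, we prove the rigidity conjecture for $\Fin\times\Fin$, and more generally within a class of ideals whose complexity is unbounded.
We do not prove it for all Borel ideals.
We first describe the class, and the reason it is tractable.

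\subsection{Factoring a filter}

Chen and Ziba \cite{CZ} study subsets of $2^\omega$ as Boolean operations $2^\omega\to2$, organized according to which are compositions of which others.
From this point of view, filters are the operations preserving $\wedge$ and $1$, and they are closed under composition.
The Fr\'echet filter is the operation $\liminf$, and Fubini products are compositions with disjoint sets of variables.

We use this point of view in place of the Borel hierarchy.
Given countably many sets $X_v\subseteq X$, $v\in V$, and a filter $F:2^V\to2$, consider the filter
\begin{equation}\label{eq:factor}
x\longmapsto F\Bigl(\bigl(\liminf_{k\in X_v}x_k\bigr)_{v\in V}\Bigr).
\end{equation}
We call its dual ideal a \textbf{cluster ideal}, and the $X_v$ its \textbf{columns}.
The columns may overlap, and $F$ need not be definable.
For $\Fin\times\Fin$, the outer operation $F$ is again $\liminf$.

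The two factors of \eqref{eq:factor} are treated quite differently.
The inner operations are $F_\sigma$, so that they give rise to open graphs, to which $\OCA$ applies.
About the outer operation we use only that it preserves $\wedge$.
To show that some property holds in $F$-almost all columns, we make a potential set of counterexamples \emph{part of the vertex being colored}.
A single application of $\OCA$ then deals with all such sets at once, however complicated $F$ may be.

\subsection{Main results}

\begin{theorem}[see Section~\ref{sec:iso}]\label{thm:main}
Assume $\OCA$.
If $I,J$ are cluster ideals on countable sets $X,Y$, then every isomorphism $\Pow(X)/I\to\Pow(Y)/J$ is trivial.
\end{theorem}

\begin{corollary}[see Example~\ref{ex:cluster} and Section~\ref{sec:conseq}]\label{cor:main}
Assume $\OCA$.
\begin{enumerate}[label=(\alph*)]
\item Every automorphism of the quotient by each of the following ideals is trivial: $\Fin\times\Fin$; the iterated Fubini powers $\Fin^\alpha$ and the ordinal ideals on $\omega^\alpha$, for $1\le\alpha<\omega_1$; the ideal $\mathrm{conv}$; and $\cN\times\Fin$, for an arbitrary ideal $\cN$ on $\omega$.
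\item The algebras $\Pow(\omega^n)/\Fin^n$, $1\le n<\omega$, are pairwise non-isomorphic.
\item For nonprincipal ultrafilters $\cU,\cV$ on $\omega$, the ultrapowers of $\Pow(\omega)/\Fin$ by $\cU$ and by $\cV$ are isomorphic iff $\cU,\cV$ are isomorphic.
\end{enumerate}
\end{corollary}

Some hypothesis beyond ZFC is needed.
The algebras in (b) and (c) are atomless, countably saturated and of size $2^{\aleph_0}$.
Under the continuum hypothesis they are therefore all isomorphic, and have $2^{2^{\aleph_0}}$ automorphisms.

The proof applies $\OCA$ twice.
The first application shows that on suitable sets $A\subseteq X$, the isomorphism agrees in almost every column with one of countably many Borel maps (Lemma~\ref{lem:local-borel}).
Baire category and surjectivity then turn these maps into a single injection (Lemma~\ref{lem:injection}).
The second application glues together the injections obtained for different $A$ (Proposition~\ref{prop:glue}).
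In both applications, $\OCA$ only tells us that something good happens in \emph{one} of finitely many columns, depending on a pair of vertices.
The dichotomy in Lemma~\ref{lem:split} removes this dependence.

\subsection{Related work and future directions}

The division into a local step and a gluing step, and the use of tree-like almost disjoint families in the former, go back to Shelah \cite{Sh} and Veli\v{c}kovi\'c \cite{Ve}.
The form of $\OCA$ that we use is from \cite{DFV}.
So is the idea of refuting its second alternative by a single set meeting a requirement at every splitting node, called ``Biba's trick'' in \cite{Fa24}.
What we add are the extra coordinate in the colorings, the dichotomy of Section~\ref{sec:columnwise}, and the way surjectivity is used in Lemma~\ref{lem:injection}.
From \cite{CZ} we take the treatment of filters as operations to be factored through $\liminf$; no theorem of that paper is needed in the proofs.

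Farah--Shelah \cite{FS} showed that it is \emph{consistent} for all isomorphisms between Borel quotients to have continuous liftings, using a model which does not satisfy forcing axioms.
Kanovei--Reeken \cite{KR} showed in ZFC that homomorphisms into $\Pow(\omega^2)/(\Fin\times\Fin)$ which have Borel liftings have completely additive ones.
The ideals $\mathrm{NWD}(\mathbb Q)$ and $\mathrm{NULL}(\mathbb Q)$ are cluster ideals already covered by \cite{Fa24}, where Martin's axiom for $\sigma$-linked posets is also assumed.
Ideals defined by closures of sets in a topological space, of which these are examples, are studied in \cite{KS}.
Kwela \cite{Kw} recently showed that not all $F_{\sigma\delta}$ ideals are countably determined by closed approximations.

Our theorem does not subsume Farah's.
The summable and density zero ideals are not cluster ideals (Remark~\ref{rmk:nonexample}); we require \emph{both} ideals to belong to our class; and we do not obtain a lifting theorem for arbitrary homomorphisms.
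It would be interesting to remove the last two restrictions, and to allow arbitrary $F_\sigma$ filters as the inner operations in \eqref{eq:factor}.

\section{Ideals, category, and colorings}

\begin{convention}
Countably infinite sets are identified with $\omega$ whenever an ordering is needed, so that $k\ge n$ and $x\cap n$ make sense.
We identify sets with their indicator functions, and write $+$ for symmetric difference.
For $s\in2^n$, we let $[s]$ denote the corresponding \textbf{basic} clopen subset of $2^\omega$, and $\pi_i:2^\omega\to2$ is the $i$th projection.
An \textbf{ideal} is a nonempty family closed under subsets and finite unions; it need not contain all finite sets.
We write $x=_Iy$ for $x+y\in I$.
\end{convention}

\subsection{Cluster ideals}

We restate \eqref{eq:factor} in terms of ideals.

\begin{definition}
Let $(X_v)_{v\in V}$ be a countable family of subsets of a countable set $X$.
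For $e\subseteq X$, put
\[
\partial e:=\{v\in V\mid e\cap X_v\text{ is infinite}\}.
\]
A \textbf{cluster ideal} with \textbf{columns} $(X_v)_v$ is one of the form $I=\{e\subseteq X\mid\partial e\in\cN\}$, where $\cN$ is any ideal on $V$.
\end{definition}

\begin{lemma}\label{lem:criterion}
An ideal $I$ is a cluster ideal with columns $(X_v)_v$ iff whenever $e\in I$ and $\partial d\subseteq\partial e$, then $d\in I$.
\end{lemma}
\begin{proof}
Necessity is clear.
For sufficiency, let $\cN$ consist of all subsets of the sets $\partial e$, $e\in I$.
This is an ideal, since $\partial(d\cup e)=\partial d\cup\partial e$.
\end{proof}

\begin{example}\label{ex:cluster}
\leavevmode
\begin{itemize}
\item $\Fin$ is a cluster ideal with one column.
For any ideal $\cN$ on $\omega$, the columns $\{v\}\times\omega$ give the Fubini product $\cN\times\Fin$.
Its quotient is the reduced power $(\Pow(\omega)/\Fin)^\omega/\cN$.
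\item If $I_u$ is a cluster ideal on $X^u\subseteq X$ for each $u<\omega$, and $\mathcal M$ is any ideal on $\omega$, then
\[
\{e\subseteq X\mid\{u\mid e\cap X^u\notin I_u\}\in\mathcal M\}
\]
is a cluster ideal: apply Lemma~\ref{lem:criterion} to the columns of all the $I_u$ together.
In other words, the dual filters are closed under left composition with arbitrary filters.
By induction, all transfinitely iterated Fubini powers $\Fin^\alpha$ are cluster ideals.
\item Let $X$ be a countable subset of a compact metrizable space $K$, and take as columns the traces on $X$ of a countable base.
Then $\partial d\subseteq\partial e$ implies $d'\subseteq e'$, where $e'\subseteq K$ is the set of accumulation points of $e$.
For $X=\mathbb Q\cap[0,1]$, requiring $e'$ to be finite, nowhere dense, or Lebesgue null thus defines cluster ideals.
These are $\mathrm{conv}$, $\mathrm{NWD}(\mathbb Q)$ and $\mathrm{NULL}(\mathbb Q)$ respectively.
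\item The \textbf{ordinal ideal} on $X=\omega^\alpha$ consists of the sets of order type $<\omega^\alpha$.
Take $K=\omega^\alpha+1$ above.
Then $e'$ is order-isomorphic to the set of nonzero limit ordinals at most the order type of $e$.
Since a well-order does not embed into a proper initial segment of itself, Lemma~\ref{lem:criterion} applies.
\end{itemize}
\end{example}

\begin{remark}\label{rmk:nonexample}
Given countably many infinite subsets of $\omega$, some set in the summable ideal meets each of them infinitely.
So by Lemma~\ref{lem:criterion}, no proper ideal containing the summable ideal is a cluster ideal.
\end{remark}

\begin{notation}\label{not:columns}
From now on, $I$ is a cluster ideal on a countably infinite set $X$, given by $(X_v)_{v\in V}$ and $\cN$.
For functions $\varphi,\psi$ on $X$, in particular for subsets of $X$, we write $\varphi=_v\psi$ if they differ at only finitely many points of $X_v$.
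A statement holds for \textbf{almost all} $v$ if the set of $v$ where it fails is in $\cN$.
Thus
\[
x=_Iy\iff x=_vy\text{ for almost all }v.
\]
We will freely combine \emph{finitely} many statements each holding for almost all $v$.
A \textbf{test sequence} is a $p\in V^\omega$, possibly with repetitions, such that $\ran p\notin\cN$.
\end{notation}

\subsection{Baire category}

For the standard facts used here, see \cite[\S8]{Ke}.
A set is \textbf{everywhere nonmeager} in an open set $N$ if it has nonmeager intersection with each nonempty open subset of $N$.
Every nonmeager subset of $2^\omega$, definable or not, is everywhere nonmeager in some basic set.
A statement holds \textbf{generically} on $N$ if it holds on a comeager subset of $N$.

\begin{convention}\label{conv:generic}
By a \textbf{model} we mean a countable elementary submodel of a sufficiently large $H_\kappa$.
For a model $M$, a point of a Polish space in $M$ is \textbf{$M$-generic} if it lies in every comeager set belonging to $M$.
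Every nonmeager set contains such points.
We use the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item A Borel set in $M$ which contains an $M$-generic point is comeager in a neighborhood of that point.
\item Let $a\in2^\omega$ be $M$-generic, and $x\in2^\omega$ be $M'$-generic for a model $M'\supseteq M\cup\{a\}$.
Then $(x,a)$ is $M$-generic, by the Kuratowski--Ulam theorem.
Hence so are $x$, $x+a$ and $x\cap a$, since $+$ and $\cap$ are continuous open maps.
\item Given a sequence in $M$ of infinitely many pairwise disjoint finite subsets of $\omega$, with a prescribed subset of each, an $M$-generic set meets infinitely many of them in the prescribed subset.
\end{enumerate}
\end{convention}

The next lemma is a form of the Jalali-Naini--Talagrand criterion.

\begin{lemma}\label{lem:nonmeager}
Let $\cJ\subseteq\Pow(\omega)$ be closed under subsets.
Suppose that for every family $(t_s)_{s\in2^{<\omega}}$ of pairwise disjoint nonempty finite sets, there is $r\in2^\omega$ with $\bigcup_nt_{r\res n}\in\cJ$.
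Then $\cJ$ is nonmeager.
\end{lemma}
\begin{proof}
If $\cJ$ is meager, there are infinitely many disjoint nonempty finite sets $t_s$, and $u_s\subseteq t_s$, such that no $x\in\cJ$ has $x\cap t_s=u_s$ for infinitely many $s$ \cite[2.2.4]{BJ}.
Index them by $2^{<\omega}$.
Then $\bigcup_nu_{r\res n}\notin\cJ$ for every $r$, contradicting the hypotheses.
\end{proof}

We also need a generic version of the fact that a continuous Boolean homomorphism $2^\omega\to2$ is a projection.

\begin{lemma}\label{lem:projection}
Let $\alpha,\beta,\gamma,\delta:2^\omega\to2$ be Borel, and suppose that generically on $2^\omega\times2^\omega$,
\[
\alpha(x)+\beta(y)=\gamma(x+y),\qquad\alpha(x)\beta(y)=\delta(x\cap y).
\]
Then either $\alpha,\beta$ are both generically constant, or both are generically equal to the same $\pi_i$.
\end{lemma}
\begin{proof}
Choose $l$ and $s_0,s_1\in2^l$ such that $\alpha,\beta$ are generically constant on $[s_0],[s_1]$ respectively.
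For $t\in2^l$, the map $(x,y)\mapsto(y,x+y)$ is a homeomorphism $[s_0]\times[t]\to[t]\times[s_0+t]$.
So $\beta(y)+\gamma(z)$ is generically constant on the latter product.
By Kuratowski--Ulam, $\beta$ is generically constant on $[t]$, and $\gamma$ on $[s_0+t]$.
Symmetrically, $\alpha$ is generically constant on $[t]$.

We may thus regard $\alpha,\beta,\gamma$ as functions on $2^l$, with $\alpha(s)+\beta(t)=\gamma(s+t)$ for all $s,t$.
It follows that for some $S\subseteq l$ and $c,c'\in2$,
\[
\alpha(s)=c+\sum_{i\in S}s_i,\qquad\beta(t)=c'+\sum_{i\in S}t_i.
\]
Since $\cap$ is an open map of $[s]\times[t]$ onto $[s\cap t]$, the function $\delta$ is generically equal to $\alpha(s)\beta(t)$ on $[s\cap t]$.
So $\alpha(s)\beta(t)$ has the same value for all disjoint $s,t$.
If $i\in S$, comparing $(\emptyset,\emptyset)$, $(\{i\},\emptyset)$ and $(\emptyset,\{i\})$ gives $c=c'=0$.
If there were another $i'\in S$, then $(\{i\},\{i'\})$ would give the value $1$ rather than $0$.
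\end{proof}

\subsection{Open colorings}

By $\OCA$ we mean the axiom of \cite{To}, also denoted $\OCA_{\mathrm T}$: an open graph on a separable metrizable space either has a countable coloring or has an uncountable clique.
It follows from the proper forcing axiom, and is consistent relative to ZFC.
For distinct $a,b\in2^\omega$, let $a\wedge b$ be their longest common initial segment.
For $Z\subseteq2^\omega$, let $\Delta(Z)$ be the set of all $a\wedge b$ with $a\ne b$ in $Z$.

\begin{theorem}[De~Bondt--Farah--Vignati {\cite[Theorem~3.3]{DFV}}; see also \cite{Fa24}]\label{thm:oca}
Assume $\OCA$.
Let $\cE$ be a separable metrizable space.
For each $j<\omega$, let $\cG_j$ be a countable family of open subsets of $[\cE]^2$, such that $\bigcup\cG_j\supseteq\bigcup\cG_{j+1}$.
Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\cE=\bigcup_j\cE_j$, where $[\cE_j]^2\cap\bigcup\cG_j=\emptyset$ for each $j$.
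\item There are an uncountable $Z\subseteq2^\omega$, an injection $a\mapsto\xi_a$ from $Z$ to $\cE$, and sets $U_s\in\cG_{|s|}$ for $s\in\Delta(Z)$, such that $\{\xi_a,\xi_b\}\in U_{a\wedge b}$ for all distinct $a,b\in Z$.
\end{enumerate}
\end{theorem}

We will refute alternative (ii) by means of the following observation, which is the reason for attaching test sequences to vertices.

\begin{lemma}\label{lem:pigeon}
Let $Z\subseteq2^\omega$ be uncountable.
For each $a\in Z$, let $p_a$ be a test sequence and $e_a\in I$.
Then there are distinct $a,b\in Z$ and $i<j:=|a\wedge b|$ such that $p_a(i)=p_b(i)$ and
\[
(e_a\cup e_b)\cap X_{p_a(i)}\subseteq j.
\]
\end{lemma}
\begin{proof}
Since $\partial e_a\in\cN$ and $\ran p_a\notin\cN$, there are $i,v,n$ with $p_a(i)=v$ and $e_a\cap X_v\subseteq n$.
Uncountably many $a$ share the same $(i,v,n)$, and two of these have $|a\wedge b|>\max(i,n)$.
\end{proof}

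\section{Columnwise Borel maps}\label{sec:columnwise}

In this section, which does not use $\OCA$, we extract Borel maps from alternative (i) of Theorem~\ref{thm:oca}.
Fix a countably infinite set $A$, a nonempty countable discrete set $W$, a set $R\subseteq2^A$, and a map $\varphi:R\to W^X$.
No regularity is assumed of $R$ or $\varphi$.
For $S\subseteq R$ and a finite partial function $\tau:X\pto W$, put
\[
S[\tau]:=\{x\in S\mid\varphi(x)\text{ extends }\tau\}.
\]

\begin{definition}
The map $\varphi$ is \textbf{columnwise Borel} if there are a countable set $\Theta$ of Borel maps $2^A\to W^X$, and a comeager $C\subseteq2^A$, such that for each $x\in R\cap C$,
\[
\text{for almost all $v$, there is $\theta\in\Theta$ with $\varphi(x)=_v\theta(x)$.}
\]
Both $\theta$ and the exceptional set of $v$ may depend on $x$, and $\theta$ may also depend on $v$.
\end{definition}

\begin{definition}
Let $F\subseteq V$ be finite and $m<\omega$.
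A set $S\subseteq R$ \textbf{splits over} $(F,m)$ if there are a basic set $N\subseteq2^A$, a finite $t\subseteq X$, and $\tau_0,\tau_1:t\to W$, such that
\begin{itemize}
\item $|t\cap X_v|\ge m$ for each $v\in F$;
\item $\tau_0(k)\ne\tau_1(k)$ for each $k\in t$;
\item $S[\tau_0]$ and $S[\tau_1]$ are both dense in $N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:split}
Suppose that $S\subseteq R$ does not split over $(F,m)$.
Then there is a countable set $\Theta$ of Borel maps $2^A\to W^X$ such that for all $x\in S$ outside a meager set, there are $v\in F$ and $\theta\in\Theta$ with $\varphi(x)=_v\theta(x)$.
\end{lemma}
\begin{proof}
Say that $T\subseteq S$ is \emph{ambiguous} at $k\in X$ if for two different values $w\in W$, the sets $T[k\mapsto w]$ are everywhere nonmeager in a common basic set.
Call $T$ \emph{steady} if for some $v\in F$, it is ambiguous at only finitely many $k\in X_v$.

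First, the conclusion holds for a steady set $T$, with a single $\theta$.
Let $O_{k,w}$ be the union of the basic sets in which $T[k\mapsto w]$ is everywhere nonmeager.
Then $T[k\mapsto w]\setminus O_{k,w}$ is meager.
If $T$ is not ambiguous at $k$, the open sets $O_{k,w}$, $w\in W$, are pairwise disjoint.
For such $k$, put $\theta(x)_k:=w$ on $O_{k,w}$, and use a fixed default value in all remaining cases.
Then $\theta$ is Borel, and for $x\in T$ outside a meager set, $\varphi(x)_k=\theta(x)_k$ at every $k$ where $T$ is not ambiguous.

Next, we claim that every nonmeager $T\subseteq S$ has a nonmeager steady subset of the form $T[\tau]\cap N$, with $N$ basic.
Suppose not.
We build $N,t,\tau_0,\tau_1$, with $\tau_0,\tau_1$ differing everywhere on $t$, such that $T[\tau_0],T[\tau_1]$ are both everywhere nonmeager in $N$.
Start with $t=\emptyset$ and any basic $N$ in which $T$ is everywhere nonmeager.
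Given such data and $v\in F$, we add a point of $X_v$ to $t$ as follows.
Since $T[\tau_0]\cap N$ is not steady, it is ambiguous at some $k\in X_v\setminus t$, as witnessed by values $w\ne w'$ and a basic $N'\subseteq N$.
Since $T[\tau_1]\cap N'$ is nonmeager and $W$ is countable, some $T[\tau_1][k\mapsto w'']$ is everywhere nonmeager in a basic $N''\subseteq N'$.
Extend $\tau_1$ by $k\mapsto w''$, extend $\tau_0$ by whichever of $w,w'$ differs from $w''$, and replace $N$ by $N''$.
Doing this $m$ times for each $v\in F$ shows that $S$ splits over $(F,m)$, a contradiction.

Finally, starting from $S$, transfinitely remove nonmeager steady subsets of the form given by the claim, for as long as the remainder is nonmeager.
No pair $(\tau,N)$ can be used twice, and there are only countably many pairs.
So $S$ is the union of countably many steady sets and a meager set.
\end{proof}

\begin{proposition}\label{prop:columnwise}
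Suppose that for each $q\in V^{<\omega}$ we have $R_q\subseteq R$ and $m_q<\omega$, such that:
\begin{enumerate}[label=(\alph*)]
\item $R_q$ does not split over $(\ran q,m_q)$;
\item for each $x\in R$ and each test sequence $p$, there is $j$ with $x\in R_{p\res j}$.
\end{enumerate}
Then $\varphi$ is columnwise Borel.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:split} to each $R_q$.
Let $\Theta$ collect all the resulting maps, and let $C$ be the complement of all the resulting meager sets.
For $x\in R\cap C$, let $P$ be the set of $v$ such that no $\theta\in\Theta$ has $\varphi(x)=_v\theta(x)$.
If $P\notin\cN$, then $P$ is the range of a test sequence $p$.
Choose $j$ with $x\in R_{p\res j}$.
The lemma gives some $v\in\ran(p\res j)$ outside $P$, a contradiction.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

We keep Notation~\ref{not:columns}.
In the first three subsections the cluster ideal $I$ appears as a \emph{target}.
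The results will then be applied to an isomorphism and to its inverse.

\subsection{Borel maps on almost disjoint sets}

Let $D$ be countably infinite, and $\Phi:\Pow(D)\to\Pow(X)/I$ be a Boolean homomorphism.
Fix any \textbf{lifting} $\Phi_*:\Pow(D)\to\Pow(X)$, so that $\Phi(x)=\Phi_*(x)/I$.

\begin{lemma}\label{lem:local-borel}
Assume $\OCA$.
Let $(t_s)_{s\in2^{<\omega}}$ be pairwise disjoint nonempty finite subsets of $D$, and put $A_r:=\bigcup_nt_{r\res n}$ for $r\in2^\omega$.
For all but countably many $r$, the map
\[
\varphi:\Pow(A_r)\to\Pow(X),\qquad\varphi(x):=\Phi_*(x)\cap\Phi_*(A_r),
\]
is columnwise Borel.
\end{lemma}
\begin{proof}
Let $\cE$ be the set of triples $(r,x,p)$ with $r\in2^\omega$, $x\subseteq A_r$, and $p$ a test sequence.
Give it the separable metrizable topology induced by
\[
(r,x,p)\longmapsto(r,\ x,\ \Phi_*(A_r),\ \Phi_*(x),\ p).
\]
Let $G_j$ be the graph joining $(r,x,p)$ and $(r',x',p')$ when:
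\begin{enumerate}[label=(\arabic*)]
\item $r\ne r'$ and $x\cap A_{r'}=x'\cap A_r$;
\item $p\res j=p'\res j$;
\item for each $i<j$, there is $k\in X_{p(i)}$ with $k\ge j$ and
\[
k\in\Phi_*(A_r)\cap\Phi_*(A_{r'})\cap\bigl(\Phi_*(x)+\Phi_*(x')\bigr).
\]
\end{enumerate}
These conditions are open; for (1), note that $A_r\cap A_{r'}$ is a finite set determined by $r\wedge r'$.
Also $G_j\supseteq G_{j+1}$.
Apply Theorem~\ref{thm:oca} with $\cG_j:=\{G_j\}$.

Suppose that (ii) holds, with $\xi_a=(r_a,x_a,p_a)$.
Put $z:=\bigcup_{a\in Z}x_a$.
By (1), $z\cap A_{r_a}=x_a$ for each $a$, whence
\[
e_a:=\bigl(\Phi_*(z)\cap\Phi_*(A_{r_a})\bigr)+\Phi_*(x_a)\in I.
\]
Take $a,b,i,j$ from Lemma~\ref{lem:pigeon}, and then $k$ from (3).
At $k$, one of $\Phi_*(x_a),\Phi_*(x_b)$ differs from $\Phi_*(z)$.
So $k\in(e_a\cup e_b)\cap X_{p_a(i)}$, contradicting $k\ge j$.

Thus (i) holds.
For $q\in V^j$, let
\[
S_q:=\{(r,x)\mid(r,x,p)\in\cE_j\text{ for some $p$ extending }q\}.
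\]
Choose a countable $S_q^0\subseteq S_q$ which is dense in the topology induced by $(r,x,\Phi_*(A_r),\Phi_*(x))$.
Fix any $r$ which is not the first coordinate of an element of any $S_q^0$.
Put $A:=A_r$ and $R_q:=\{x\mid(r,x)\in S_q\}$.
Condition (b) of Proposition~\ref{prop:columnwise} holds with $R=\Pow(A)$, so it remains to check that $R_q$ does not split over $(\ran q,j+1)$, where $j=|q|$.

Suppose it does, as witnessed by $N,t,\tau_0,\tau_1$.
Write $N=\{x\subseteq A\mid x\cap l=s\}$.
Since $\tau_0,\tau_1$ differ everywhere on $t$, we have $t\subseteq\Phi_*(A)$.
Pick $x_0\in R_q[\tau_0]\cap N$, and then $(r',x')\in S_q^0$ so close to $(r,x_0)$ that
\[
x'\cap l=s,\qquad t\subseteq\Phi_*(A_{r'}),\qquad\Phi_*(x')\res t=\tau_0.
\]
We have $r'\ne r$, so $A\cap A_{r'}$ is finite.
Hence the set $\{x\in N\mid x\cap A_{r'}=x'\cap A\}$ is open in $\Pow(A)$; it is nonempty, since it contains $x'\cap A$.
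Pick $x_1\in R_q[\tau_1]$ in this set.

Now $(r,x_1)$ and $(r',x')$ extend to elements of $\cE_j$ whose test sequences extend $q$.
These elements satisfy (1) and (2).
They also satisfy (3), since $t$ has at least $j+1$ points in each $X_{q(i)}$, and $\Phi_*(x_1),\Phi_*(x')$ differ everywhere on $t$.
This contradicts $[\cE_j]^2\cap G_j=\emptyset$.
\end{proof}

\subsection{From Borel maps to injections}

A columnwise Borel homomorphism can still be very far from having a Borel lifting.
For example, it could take only the values $\emptyset$ and $X_v$ on each column $X_v$, in an uncontrolled way.
Surjectivity excludes this behavior.

\begin{lemma}\label{lem:injection}
Let $A$ be countably infinite, $B\subseteq X$, and let $\varphi:\Pow(A)\to\Pow(B)$ be a lifting of a surjective homomorphism $\Pow(A)\to\Pow(B)/(I\cap\Pow(B))$.
If $\varphi$ is columnwise Borel, then there is a partial injection $f:A\pto B$ such that $\varphi(x)=_If[x]$ for all $x\subseteq A$.
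\end{lemma}
\begin{proof}
Let $\Theta,C$ witness that $\varphi$ is columnwise Borel.
Take a model $M$ containing $A,B,X,(X_v)_v,\Theta,C$, an $M$-generic $a\subseteq A$, and a model $M'\supseteq M\cup\{a\}$.
We write $\theta_k$ for the $k$th coordinate of $\theta\in\Theta$.

\emph{Step 1: a function on each column.}
For $s\in2^n$, call $\theta\in\Theta$ \emph{simple} at $(s,v)$ if for each $k\in X_v$ with $k\ge n$, the function $\theta_k$ is generically equal on $[s]$ either to a constant or to some $\pi_i$ with $i\ge n$.
The assignment $k\mapsto i$ in the latter case is a partial function $X_v\pto A$ belonging to $M$, which we call the \emph{pattern} of $\theta$ at $(s,v)$.
If $s$ is extended to length $n'$, then $\theta$ remains simple, and the pattern is restricted to those $k\ge n'$ with value $\ge n'$.

For each $v$, choose if possible $\theta^v\in\Theta$ with $\varphi(a)=_v\theta^v(a)$.
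Then choose if possible $n_v$ such that $\theta^v$ is simple at $(a\res n_v,v)$, and let $h_v\in M$ be the pattern there.
We claim that for each $M'$-generic $x\subseteq A$, for almost all $v$, the function $h_v$ exists and there are $n<\omega$ and $c\in M$ with
\begin{equation}\label{eq:affine}
\varphi(x)=_vh_v^{-1}(x)+c,\qquad c\cap h_v^{-1}(A\setminus n)=\emptyset.
\end{equation}

Indeed, by (G2), the sets $a,x,x+a,x\cap a$ all lie in $C$.
So for almost all $v$, the map $\theta^v$ exists; the values of $\varphi$ at $x,x+a,x\cap a$ are $=_v$ to those of some $\theta,\theta',\theta''\in\Theta$ respectively; and
\[
\varphi(x)+\varphi(a)=_v\varphi(x+a),\qquad\varphi(x)\cap\varphi(a)=_v\varphi(x\cap a).
\]
Fix such a $v$.
For some $n$, the pair $(y,z)=(x,a)$ satisfies the Borel condition that for all $k\in X_v\setminus n$,
\[
\theta_k(y)+\theta^v_k(z)=\theta'_k(y+z),\qquad\theta_k(y)\,\theta^v_k(z)=\theta''_k(y\cap z).
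\]
By (G1), after increasing $n$, this condition holds generically on $[x\res n]\times[a\res n]$.
Apply Lemma~\ref{lem:projection} to the coordinates $\ge n$, for each $k$.
We get that $\theta$ is simple at $(x\res n,v)$ and $\theta^v$ is simple at $(a\res n,v)$, with the same pattern.
In particular $n_v$ exists, and we may increase $n$ so that $n\ge n_v$.
The common pattern is then the restriction of $h_v$ to those $k\ge n$ with $h_v(k)\ge n$.
Since $x$ is $M$-generic, $\theta_k(x)=x_{h_v(k)}$ for such $k$.
For all other $k\in X_v\setminus n$, $\theta_k(x)$ is the generic value of $\theta_k$ on $[x\res n]$.
The sequence of these values belongs to $M$, as does $h_v^{-1}(x\cap n)$.
This proves \eqref{eq:affine}.

\emph{Step 2: surjectivity.}
Let $w\subseteq B$ be $M$-generic, and choose $u\subseteq A$ with $\varphi(u)=_Iw$.
Write $u=x_1+x_2$ with $x_1,x_2$ both $M'$-generic.
Let $V_1$ be the set of $v$ such that \eqref{eq:affine} holds for both $x_1$ and $x_2$, and $w=_v\varphi(x_1)+\varphi(x_2)$.
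Then almost all $v$ are in $V_1$, and for each such $v$ there is $c_v\in M$ with
\begin{equation}\label{eq:w}
w=_vh_v^{-1}(u)+c_v.
\end{equation}
Let $g_v\in M$ be the restriction of $h_v$ to $B\cap X_v$.
For $v,v'\in V_1$, possibly equal, we claim:
\begin{enumerate}[label=(\alph*)]
\item $\dom g_v$ is cofinite in $B\cap X_v$;
\item there are only finitely many pairs $k\ne k'$ with $g_v(k)=g_{v'}(k')$;
\item $g_v,g_{v'}$ differ at only finitely many points of their common domain.
\end{enumerate}

If (a) failed, then by \eqref{eq:w}, $w$ would almost agree with $c_v$ on an infinite subset of $B$ belonging to $M$, contrary to (G3).

For (b), suppose first that there were infinitely many such pairs, pairwise disjoint as sets.
By elementarity there is such a family in $M$.
By \eqref{eq:w}, all but finitely many of its pairs satisfy
\[
w(k)+c_v(k)=u(g_v(k))=u(g_{v'}(k'))=w(k')+c_{v'}(k'),
\]
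again contrary to (G3).
Taking $v=v'$, it follows that each $g_v$ is finite-to-one.
So for general $v,v'$, each point belongs to only finitely many of the pairs in (b).
An infinite set of these pairs would then contain an infinite disjoint subfamily, which proves (b).

By (a) and (b), $h_v^{-1}(A\setminus n)$ contains all but finitely many points of $B\cap X_v$, for every $n$.
Since $\varphi$ takes values in $\Pow(B)$, it follows that whenever $v\in V_1$ and \eqref{eq:affine} holds, we have simply
\begin{equation}\label{eq:linear}
\varphi(x)=_vg_v^{-1}(x).
\end{equation}
In particular, this holds for $x=x_1$ and every $v\in V_1$.
If (c) failed, then since $g_v,g_{v'}$ are finite-to-one, there would be an infinite family in $M$ of pairwise disjoint two-element sets $\{g_v(k),g_{v'}(k)\}$.
By (G3), $x_1$ contains exactly one element of infinitely many of them.
This contradicts \eqref{eq:linear} for $v$ and $v'$.

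\emph{Step 3: gluing the columns.}
Enumerate $V_1$.
Using (b) and (c), recursively delete finitely many points from the domain of each $g_v$, so that it becomes injective, agrees with the earlier functions on common domains, and takes no value which an earlier function takes at a different point.
The union $h$ of the resulting functions is a partial injection $B\pto A$.
By (a), for each $v\in V_1$ it agrees with $g_v$ on a cofinite subset of $B\cap X_v$.
So \eqref{eq:linear} gives $\varphi(x)=_Ih^{-1}(x)$ for every $M'$-generic $x$.
Every $x\subseteq A$ is a sum of two such sets, and both sides are additive modulo $I$; hence the same holds for all $x$.
Let $f$ be the inverse of $h$.
\end{proof}

\begin{proposition}\label{prop:local}
Assume $\OCA$, and let $\Phi:\Pow(D)\to\Pow(X)/I$ be a surjective homomorphism.
Let $\cJ$ be the set of $A\subseteq D$ for which there is a partial injection $f:A\pto X$ with $\Phi(x)=f[x]/I$ for all $x\subseteq A$.
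Then $\cJ$ is nonmeager in $\Pow(D)$.
\end{proposition}
\begin{proof}
Clearly $\cJ$ is closed under subsets.
For each $A\subseteq D$, the homomorphism $\Phi$ maps $\Pow(A)$ onto the elements below $\Phi(A)$.
So Lemma~\ref{lem:injection}, with $B=\Phi_*(A)$, applies to each $A=A_r$ for which the conclusion of Lemma~\ref{lem:local-borel} holds.
Now apply Lemma~\ref{lem:nonmeager}.
\end{proof}

\subsection{Gluing the injections}

\begin{proposition}\label{prop:glue}
Assume $\OCA$.
Let $D$ be countable, $\Psi:\Pow(D)\to\Pow(X)$ be any map, and $\cJ\subseteq\Pow(X)$ be nonmeager.
Suppose that for each $A\in\cJ$ we have an injection $f_A:A\to D$ such that
\begin{equation}\label{eq:local}
f_A^{-1}(y)=_I\Psi(y)\cap A\qquad\text{for all }y\subseteq D.
\end{equation}
Then there is a partial function $f:X\pto D$ with $f^{-1}(y)=_I\Psi(y)$ for all $y\subseteq D$.
\end{proposition}
\begin{proof}
Let $W:=D\sqcup\{*\}$.
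Define $\varphi:\cJ\to W^X$ by letting $\varphi(A)$ be $f_A$ on $A$, and $*$ elsewhere.

\emph{Step 1: $\varphi$ is columnwise Borel.}
Let $\cE$ be the set of pairs $(A,p)$ with $A\in\cJ$ and $p$ a test sequence, topologized by $(A,p)\mapsto(\varphi(A),p)$.
Consider data $(q,t,\tau,\tau')$ where:
\begin{itemize}
\item $q\in V^j$ and $t\subseteq X$ is finite;
\item for each $i<j$, the set $t\cap X_{q(i)}$ contains at least $12j$ points $k\ge j$;
\item $\tau,\tau':t\to D$ are injections which differ at every point of $t$.
\end{itemize}
Let $U(q,t,\tau,\tau')$ be the open set of pairs $\{(A,p),(A',p')\}\in[\cE]^2$ such that $p,p'$ extend $q$, $f_A$ extends $\tau$, and $f_{A'}$ extends $\tau'$.
Let $\cG_j$ consist of these sets for $|q|=j$.
Then $\bigcup\cG_j\supseteq\bigcup\cG_{j+1}$, and Theorem~\ref{thm:oca} applies.

Suppose that (ii) holds, with $\xi_a=(A_a,p_a)$ and $U_s=U(q_s,t_s,\tau_s,\tau'_s)$.
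We find $y\subseteq D$ such that for each $s\in\Delta(Z)$ and $i<|s|$,
\begin{equation}\label{eq:separate}
\text{some $k\in t_s\cap X_{q_s(i)}$ with $k\ge|s|$ has exactly one of $\tau_s(k),\tau'_s(k)$ in $y$.}
\end{equation}
Fix $s,i$, and put $j:=|s|$.
By injectivity, each of the pairs $\{\tau_s(k),\tau'_s(k)\}$ meets the pairs coming from at most two other $k$.
So among the at least $12j$ eligible $k$, there are $4j$ whose pairs are disjoint.
For a uniformly random $y$, \eqref{eq:separate} thus fails with probability at most $2^{-4j}$.
Since $\sum_{j\ge1}2^j\cdot j\cdot2^{-4j}<1$, the desired $y$ exists.

By \eqref{eq:local}, $e_a:=(\Psi(y)\cap A_a)+f_{A_a}^{-1}(y)$ is in $I$.
Take $a,b,i,j$ from Lemma~\ref{lem:pigeon}, and then $k$ from \eqref{eq:separate} for $s=a\wedge b$.
Then $k\in A_a\cap A_b$, and $k$ belongs to exactly one of $f_{A_a}^{-1}(y),f_{A_b}^{-1}(y)$.
So $k\in(e_a\cup e_b)\cap X_{p_a(i)}$, contradicting $k\ge j$.

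Thus (i) holds.
For $q\in V^j$, let $R_q$ be the set of $A$ such that $(A,p)\in\cE_j$ for some $p$ extending $q$.
Suppose that $R_q$ splits over $(\ran q,13j)$, as witnessed by $N,t,\tau_0,\tau_1$.
If $\tau_0(k)=*$, then $k\notin A$ for densely many $A\in N$, hence for all $A\in N$; this would force $\tau_1(k)=*$ as well.
So $\tau_0$, and likewise $\tau_1$, takes values in $D$; both are injective, being restrictions of functions $f_A$.
Any distinct $A\in R_q[\tau_0]$ and $A'\in R_q[\tau_1]$ now yield a pair in $[\cE_j]^2\cap U(q,t,\tau_0,\tau_1)$, a contradiction.
By Proposition~\ref{prop:columnwise}, $\varphi$ is columnwise Borel.

\emph{Step 2: coherence.}
For $A,A'\in\cJ$,
\begin{equation}\label{eq:coherent}
E:=\{k\in A\cap A'\mid f_A(k)\ne f_{A'}(k)\}\in I.
\end{equation}
Indeed, the graph on $D$ with edges $\{f_A(k),f_{A'}(k)\}$, $k\in E$, has degrees at most $2$, so has a coloring with three classes $y_0,y_1,y_2$.
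Then $E$ is covered by the three sets $A\cap A'\cap(f_A^{-1}(y_i)+f_{A'}^{-1}(y_i))$, which are in $I$ by \eqref{eq:local}.

\emph{Step 3: a function on each column.}
Let $\Theta,C$ witness that $\varphi$ is columnwise Borel.
Take a model $M$ containing $X,W,(X_v)_v,\Theta,C$, an $M$-generic $A_0\in\cJ$, and a model $M'\supseteq M\cup\{A_0\}$.
For each $v$, choose if possible $\theta^v\in\Theta$ with $\varphi(A_0)=_v\theta^v(A_0)$.
Then choose if possible $n_v$ such that for each $k\in X_v\setminus n_v$, the function $\theta^v_k$ is generically constant on $\{z\in[A_0\res n_v]\mid k\in z\}$.
Call this constant $g_v(k)$, and put $g_v(k):=*$ for $k\in X_v\cap n_v$.
Then $g_v\in M$.
We claim that for each $M'$-generic $A\in\cJ$, for almost all $v$,
\begin{equation}\label{eq:gv}
\text{$g_v$ exists and agrees with $f_A$ at all but finitely many points of $A\cap X_v$.}
\end{equation}

Indeed, by \eqref{eq:coherent}, for almost all $v$ the map $\theta^v$ exists, and there are $\theta\in\Theta$ and $n$ such that $\varphi(A)=_v\theta(A)$ and the pair $(x,z)=(A,A_0)$ satisfies
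\[
\theta_k(x)=\theta^v_k(z)\qquad\text{for all }k\in(x\cap z\cap X_v)\setminus n.
\]
By (G1) and (G2), after increasing $n$, this holds generically on $[A\res n]\times[A_0\res n]$.
By Kuratowski--Ulam, for each $k\in X_v\setminus n$, the functions $\theta_k$ and $\theta^v_k$ are generically equal to a common constant on
\[
\{x\in[A\res n]\mid k\in x\}\quad\text{and}\quad\{z\in[A_0\res n]\mid k\in z\}
\]
respectively.
So $n_v$ exists, and after increasing $n$ to at least $n_v$, the constant is $g_v(k)$.
Since $A$ is $M$-generic, $\theta_k(A)=g_v(k)$ for all $k\in(A\cap X_v)\setminus n$, proving \eqref{eq:gv}.

\emph{Step 4: gluing the columns.}
Fix an $M'$-generic $A_1\in\cJ$, and let $V_1$ be the set of $v$ for which \eqref{eq:gv} holds with $A=A_1$.
For $v,v'\in V_1$, the set of $k\in X_v\cap X_{v'}$ with $g_v(k)\ne g_{v'}(k)$ belongs to $M$ and has finite intersection with $A_1$.
By (G3), it is finite.
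Enumerate $V_1$, and let $f(k):=g_v(k)$ for the first $v\in V_1$ with $k\in X_v$.
If there is no such $v$, let $f(k):=*$.
Then $f$ agrees with $g_v$ at all but finitely many points of $X_v$, for each $v\in V_1$.
We regard $f$ as a partial function $X\pto D$.

Let $y\subseteq D$, and put $d:=f^{-1}(y)+\Psi(y)$.
Since $\cJ$ is nonmeager, there is an $M'$-generic $A\in\cJ$ which has infinite intersection with each infinite $d\cap X_v$.
For almost all $v$, the set $d\cap A\cap X_v$ is finite, by \eqref{eq:local} and \eqref{eq:gv}.
For such $v$, the set $d\cap X_v$ is finite.
Thus $d\in I$.
\end{proof}

\subsection{Automorphisms and isomorphism types}\label{sec:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cluster ideal on a finite set has trivial quotient, so we may assume that $X,Y$ are infinite.
Let $\Phi:\Pow(X)/I\to\Pow(Y)/J$ be an isomorphism.
Apply Proposition~\ref{prop:local} to the induced surjection $\Pow(X)\to\Pow(Y)/J$, using that $J$ is a cluster ideal.
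We obtain a nonmeager $\cJ\subseteq\Pow(X)$, and for each $A\in\cJ$ a partial injection $f_A:A\pto Y$ with $\Phi(x/I)=f_A[x]/J$ for $x\subseteq A$.
Since $\Phi$ is injective, $A\setminus\dom f_A\in I$.
For $y\subseteq Y$, we have $f_A[f_A^{-1}(y)]=y\cap f_A[A]$, whence
\[
f_A^{-1}(y)/I=\Phi^{-1}(y/J)\wedge(A/I).
\]
Let $D:=Y\sqcup X$.
Extend $f_A$ to an injection $A\to D$ by sending each $k\in A\setminus\dom f_A$ to its copy in the second summand.
For $y\subseteq D$, let $\Psi(y)$ be any representative of $\Phi^{-1}((y\cap Y)/J)$.
Then \eqref{eq:local} holds.
Apply Proposition~\ref{prop:glue}, using that $I$ is a cluster ideal, and discard the values outside $Y$.
This yields $f:X\pto Y$ with
\[
\Phi^{-1}(y/J)=f^{-1}(y)/I\qquad\text{for all }y\subseteq Y.
\]
Symmetrically, there is $g:Y\pto X$ with $\Phi(x/I)=g^{-1}(x)/J$ for all $x\subseteq X$.

Thus $(g\circ f)^{-1}(x)=_Ix$ for all $x\subseteq X$.
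In particular, $X\setminus\dom(g\circ f)\in I$.
By Kat\v{e}tov's three-set lemma \cite{Ka}, the points moved by $g\circ f$ can be partitioned into three sets $x$, each disjoint from $(g\circ f)[x]$.
Each of these is disjoint from $(g\circ f)^{-1}(x)$, hence is in $I$.
So the set $X_0$ of fixed points of $g\circ f$ has $X\setminus X_0\in I$, and $f$ is injective on $X_0$.
For $x\subseteq X_0$ we have $f^{-1}(f[x])\cap X_0=x$, so that $\Phi(x/I)=f[x]/J$.
Taking $x=X_0$ shows that $Y\setminus f[X_0]\in J$.
Hence $f\res X_0$ witnesses that $\Phi$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) follows from Theorem~\ref{thm:main} and Example~\ref{ex:cluster}.

(b) Debs and Saint~Raymond \cite{DS} showed that $\Fin^n$ can be separated from its dual filter by a $\mathbf\Sigma^0_{n+1}$ set, but not by a $\mathbf\Sigma^0_n$ set.
A trivial isomorphism gives continuous maps in both directions which take ideal into ideal and dual filter into dual filter.
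It therefore preserves the least level at which such a separation is possible.

(c) Isomorphic ultrafilters clearly give isomorphic ultrapowers.
Conversely, the two ultrapowers are the quotients by $\cU^*\times\Fin$ and $\cV^*\times\Fin$, where $^*$ denotes the dual ideal.
By Theorem~\ref{thm:main}, an isomorphism between them is induced by a partial bijection $f:\omega^2\pto\omega^2$.
For each $v<\omega$, let $\sigma_v(n)$ be the first coordinate of $f(v,n)$.
For $\cU$-almost all $v$, the domain of $\sigma_v$ is cofinite.
For each $P\in\cV$, we have $(\omega\setminus P)\times\omega\in\cV^*\times\Fin$, and so
\begin{equation}\label{eq:ultra}
\sigma_v^{-1}(\omega\setminus P)\text{ is finite for $\cU$-almost all }v.
\end{equation}
Choose $P\subseteq\omega$ such that both $P$ and its complement meet every infinite $\ran\sigma_v$ in an infinite set.
One of the two is in $\cV$, so \eqref{eq:ultra} shows that $\ran\sigma_v$ is finite for $\cU$-almost all $v$.
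For $\cU$-almost all $v$, we may thus choose a value $\sigma(v)$ taken infinitely often by $\sigma_v$.
By \eqref{eq:ultra}, $\sigma^{-1}(P)\in\cU$ for every $P\in\cV$.
So $\cV$ is Rudin--Keisler below $\cU$, and by symmetry $\cU$ is below $\cV$.
Rudin--Keisler equivalent ultrafilters are isomorphic.
\end{proof}

\end{document}
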